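\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\normq}[1]{\left\|#1\right\|_q}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Pinning the Shadow: An Elementary Proof of the\\
Limit Law for Random Minimum Spanning Acycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

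\begin{document}
\maketitle

\begin{abstract}
Fraiman, Mukherjee, and Thoppe found the limiting empirical distribution of
the face weights in the minimum spanning acycle of a uniformly weighted
complex, and of the death times in its persistence diagram. Their argument
rests on the Linial--Peled theorem on Betti numbers, whose known proofs use
local weak limits and spectral theory on infinite trees. We give a short
proof of the full result from first principles. We add random coordinate
vectors to the boundary matrix and differentiate its expected rank along a
path. The proof works over every coefficient field.
\end{abstract}

\section{Introduction}

The minimum spanning acycle (MSA) of a weighted simplicial complex
generalizes the minimum spanning tree of a weighted graph. It is also of
interest in applied topology, because its face weights are the death times
of a persistence diagram. Fraiman, Mukherjee, and Thoppe~\cite{FMT}
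determined the limiting histogram of these weights in the mean-field model.

Almost all the difficulty of their theorem lies in a result that they quote:
the asymptotic formula for the Betti numbers of a sparse random complex, due
to Linial and Peled~\cite{LP}. Here we prove the theorem together with that
formula. The tools are finite-dimensional linear algebra, Harris's
inequality, a bounded-differences estimate, and calculus.

\subsection{Overview of Key Contributions}

Fix $d\ge1$. Give the $d$-faces of the complete $d$-dimensional complex on
$n$ vertices independent uniform weights in $[0,1]$. The faces of weight at
most $p$, together with all faces of lower dimension, form the
Linial--Meshulam complex $Y(n,p)$. Its \emph{shadow} $\Sh(Y(n,p))$ consists
of the absent $d$-faces whose boundaries are linear combinations of the
boundaries of the present ones~\cite{LNPR}.

\begin{theorem*}[Informal statement]
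Over any field, the empirical distribution of the MSA weights, multiplied by
$n$, converges to the law with density $(1-s(x))/(d+1)$. Here $s(x)$ is the
limiting density of the shadow of $Y(n,x/n)$.
\end{theorem*}

Over $\R$ this is the main theorem of~\cite{FMT}, and our contribution is
the proof. It involves no limiting tree, no operator theory, and no analysis
of collapses. The upper and lower bounds come from a single
identity,~\eqref{e:path}. The probabilistic argument is the same below, at,
and above the phase transition, which appears only when we maximize an
explicit function of one variable.

\subsection{Related Work}

Two lines of research are relevant. The first concerns random complexes.
Frieze~\cite{Frieze} showed that the expected weight of the random minimum
spanning tree tends to $\zeta(3)$. Hiraoka and Shirai~\cite{HS} found the
order of the total MSA weight, and Hino and Kanazawa~\cite{HK19} found the
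limiting constant. Skraba, Thoppe, and Yogeshwaran~\cite{STY} identified the
individual weights with death times. The proof in~\cite{FMT} combines this
identification with the $L^q$ form of the Linial--Peled formula given
in~\cite{HK19}.

The two bounds in that formula were proved by different methods. The lower
bound comes from a collapsing process~\cite{AL}. For the upper bound, Linial
and Peled~\cite{LP} follow Bordenave, Lelarge, and Salez~\cite{BLS}. They
pass to a limiting Poisson tree, show that its unbounded Laplacian is
essentially self-adjoint, derive a recursion for the resolvent, and use it
to bound the spectral mass at zero. Their streamlined account~\cite{LPs} and
the generalizations by Kanazawa~\cite{Kan}, M\'esz\'aros~\cite{Mes}, and
Hino and Kanazawa~\cite{HK26} also rely on local limits and spectral
methods, in characteristic zero.

The second line concerns random linear equations and spin systems, and it
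supplies our method. Adding random coordinate vectors is the \emph{pinning}
technique, which goes back to Montanari~\cite{Mon} and was applied to ranks
over arbitrary fields by Coja-Oghlan et al.~\cite{CEGHR}. Interpolation
along a straight path is due to Guerra and Toninelli~\cite{GT} and, for
sparse models, to Franz and Leone~\cite{FL}. Choosing the path by a
differential equation and averaging over its endpoint is the \emph{adaptive
interpolation} of Barbier and Macris~\cite{BM1,BM2}. The closest predecessor
of our argument is the work of Barbier, Chan, and Macris~\cite{BCM}, who
apply adaptive interpolation to sparse binary linear equations.

In that model, each equation involves a uniformly random tuple of variables.
The facets of a simplex are far from such a tuple, since any two of them
determine the rest. The new step here is Lemma~\ref{l:decouple}, which shows
that they nevertheless decouple.

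\subsection{Proof Outline}

The number of MSA weights below $c/n$ is the dimension of the space spanned
by the boundaries of the $d$-faces of $Y(n,c/n)$. We enlarge this space by
\emph{pinning} random $(d-1)$-faces, that is, by adding their coordinate
vectors. A $(d-1)$-face is \emph{frozen} if its coordinate vector lies in
the enlarged space. Let $a_n$ be the probability of this event, and let
$s_n$ be the probability that the space contains the boundary of a given
$d$-face. The derivatives of the expected dimension with respect to the
rates of pins and of $d$-faces are proportional to $1-a_n$ and $1-s_n$.

A boundary lies in the space whenever its $d+1$ facets are frozen, so
Harris's inequality gives $s_n\ge a_n^{d+1}$. We show that equality nearly
holds on average. The reason is that all facets but one pass through a
common vertex, and there are few enough faces through a vertex to permit a
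union bound over their states. We then start from a model with pins only,
where the expected dimension is explicit, and gradually exchange pins for
$d$-faces. A constant rate of exchange gives one bound, and the rate
$a_n^d$ gives the other.

\section{Main Result}\label{s:result}

Fix $d\ge1$ and a field $\F$. Homology is reduced and has coefficients in
$\F$. For $n>d$, let $\cK_n$ be the complex of all subsets of
$[n]=\{1,\dots,n\}$ with at most $d+1$ elements. A $k$-face is a set with
$k+1$ elements, and the \emph{facets} of a $d$-face are the $d+1$ faces of
dimension $d-1$ that it contains.

Put $N=\binom nd$, and index the standard basis $(e_\tau)$ of $\F^N$ by the
$(d-1)$-faces. The boundary of $\sigma=\{v_0<\dots<v_d\}$ is
$\partial\sigma=\sum_i(-1)^ie_{\sigma\setminus\{v_i\}}$. The boundaries span
the space $Z$ of $(d-1)$-cycles. Those of the $d$-faces containing the vertex
$n$ form a basis of $Z$, so $\dim Z=\binom{n-1}d\sim N$.

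Let $w$ assign independent uniform $[0,1]$ weights to the $d$-faces and
weight zero to all other faces. Then
$\cL_n(x)=\{\sigma\in\cK_n:w(\sigma)\le x\}$ has the law of $Y(n,x)$ for
$x\in[0,1]$.

\begin{definition}[Minimum Spanning Acycle]
A set of $d$-faces is a \emph{spanning acycle} if, together with all faces
of lower dimension, it forms a complex with Betti numbers
$\beta_{d-1}=\beta_d=0$. Equivalently, its boundaries form a basis of $Z$.
We write $M_n$ for a spanning acycle of least total weight.
\end{definition}

\begin{definition}[Empirical Measures]
Let $D_n$ be the multiset of death times in the degree $d-1$ persistence
diagram of $(\cL_n(x))_{x\in[0,1]}$. Set
\[
 \mu_n=\frac1{\binom{n-1}d}\sum_{\sigma\in M_n}\delta_{nw(\sigma)},
 \qquad
 \tilde\mu_n=\frac1{\binom{n-1}d}\sum_{x\in D_n}\delta_{nx}.
\]
\end{definition}

The limit is defined as in~\cite{FMT}. Let $t_*$ be the least zero in
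$(0,1]$ of $(d+1)(1-t)+(1+dt)\log t$. Put $\psi(t)=-\log t/(1-t)^d$ and
$c_*=\lim_{t\uparrow t_*}\psi(t)$. For $c>c_*$, let $t(c)$ be the least
solution in $(0,1]$ of
\begin{equation}\label{e:fixed}
 t=e^{-c(1-t)^d}.
\end{equation}
Then $\mu$ is the measure on $[0,\infty)$ given by
\[
 \mathrm{d}\mu(x)=\frac{1-s(x)}{d+1}\dd x,\qquad
 s(x)=\begin{cases}0,&x\le c_*,\\ (1-t(x))^{d+1},&x>c_*.\end{cases}
\]
We write $\rho f=\int f\dd\rho$, and
$K(\rho,\rho')=\sup_x|\rho(-\infty,x]-\rho'(-\infty,x]|$ for the Kolmogorov
distance.

\begin{theorem}[Main Result]\label{t:main}
Let $1\le q<\infty$. Then $K(\mu_n,\mu)$ and $K(\tilde\mu_n,\mu)$ tend to
zero in $L^q$. Suppose further that $f:\R\to\R$ is continuous, that
$\mu|f|<\infty$, and that
\begin{equation}\label{e:ui}
 \lim_{b\to\infty}\sup_n\normq{\mu_n|f|-\mu_n(|f|\wedge b)}=0.
\end{equation}
Then $\mu_nf\to\mu f$ and $\tilde\mu_nf\to\mu f$ in $L^q$.
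\end{theorem}

\begin{corollary}\label{c:moments}
For every $\alpha>0$ and $1\le q<\infty$, the function $f(x)=|x|^\alpha$
satisfies the hypotheses of Theorem~\ref{t:main}.
\end{corollary}

\begin{remark}
For $\F=\R$, these are Theorem~1 and Corollary~2 of~\cite{FMT}. Beyond
textbook facts, the only result we use without proof is Harris's
inequality~\cite{Har}: increasing events $A_1,\dots,A_k$ determined by
finitely many independent Bernoulli variables satisfy
$\Pr(\bigcap_iA_i)\ge\prod_i\Pr(A_i)$.
\end{remark}

\section{Proofs}\label{s:proofs}

For $c\ge0$ and $a\in[0,1]$, define
\[
 \ell(a)=a^d-\frac{1+da^{d+1}}{d+1},\qquad
 \Phi(c,a)=e^{-ca^d}+c\,\ell(a),\qquad
 h(c)=\max_{a\in[0,1]}\Phi(c,a).
\]
This variational form of the Linial--Peled limit also appears
in~\cite{Mes}. The theorem follows from the next two propositions. The first
is calculus, and the second contains the probabilistic work.

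\begin{proposition}\label{p:limit}
The measure $\mu$ has total mass one, and $\mu(c,\infty)=h(c)$ for all
$c\ge0$.
\end{proposition}

\begin{proposition}\label{p:tails}
For every $c>0$, we have $\mu_n(c,\infty)\to h(c)$ in probability.
\end{proposition}

We prove them after deducing the results of Section~\ref{s:result}. First we
record two standard facts: the greedy description of the MSA
(see~\cite{STY}) and a case of the Margulis--Russo formula. Let $B(x)$ be
the span of $\{\partial\sigma:w(\sigma)\le x\}$, where $\sigma$ runs over
$d$-faces, and let $r(x)=\dim B(x)$.

\begin{lemma}\label{l:linear}
\textup{(a)} Almost surely, $\mu_n=\tilde\mu_n$ and
$\mu_n(c,\infty)=1-r(c/n)/\binom{n-1}d$ for all $c\ge0$.

\textup{(b)} Select vectors $v_1,\dots,v_m$ independently with probabilities
$p_1,\dots,p_m<1$, and let $W$ be the span of those selected. Then
$(1-p_i)\frac{\partial}{\partial p_i}\E\dim W=\Pr(v_i\notin W)$.
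\end{lemma}

\begin{proof}
(a) Suppose $w(\sigma)\le x$, and expand $\partial\sigma$ in the basis given
by $M_n$. No face of weight greater than $x$ has a nonzero coefficient,
since exchanging it for $\sigma$ would give a lighter basis. Hence exactly
$r(x)$ faces of $M_n$ have weight at most $x$. Also
$H_{d-1}(\cL_n(x))=Z/B(x)$, so all classes are born at time zero and exactly
$r(x)$ deaths occur by time $x$.

(b) Let $W_i$ be the span of the selected $v_j$ with $j\ne i$. Then
$\E\dim W=\E\dim W_i+p_i\Pr(v_i\notin W_i)$ and
$\Pr(v_i\notin W)=(1-p_i)\Pr(v_i\notin W_i)$.
\end{proof}

The passage from tails to test functions is routine, and we carry it out
much as in~\cite{FMT}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:linear}(a), we need only consider $\mu_n$. Fix $m\ge2$.
Since $\mu$ is a probability measure without atoms, there are
$0<c_1<\dots<c_{m-1}$ with $\mu(c_i,\infty)=1-i/m$. Distribution functions
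are monotone, so
\[
 K(\mu_n,\mu)\le\frac1m+\max_i|\mu_n(c_i,\infty)-\mu(c_i,\infty)|.
\]
The two propositions give $K(\mu_n,\mu)\to0$ in probability. Convergence in
$K$ implies weak convergence, so $\mu_ng\to\mu g$ in probability for every
bounded continuous $g$. Both limits hold in $L^q$ by boundedness.

Now put $f_b=\max(-b,\min(f,b))$. Since $|f-f_b|=|f|-|f|\wedge b$,
\[
 \limsup_{n\to\infty}\normq{\mu_nf-\mu f}
 \le\sup_n\normq{\mu_n|f|-\mu_n(|f|\wedge b)}+\mu(|f|-|f|\wedge b).
\]
By hypothesis, both terms vanish as $b\to\infty$.
\end{proof}

The corollary follows by comparing the Betti number with the size of the
shadow, an idea of Hiraoka and Shirai~\cite{HS}.

\begin{proof}[Proof of Corollary~\ref{c:moments}]
Let $\phi(x)=1-\E r(x)/\binom{n-1}d$. The space $Z$ is spanned by $B(x)$ and
those $\partial\sigma\notin B(x)$ with $n\in\sigma$. By symmetry, this gives
$\phi(x)\le\Pr(\partial\sigma\notin B(x))$ for any $d$-face $\sigma$. As
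$\binom n{d+1}/\binom{n-1}d=n/(d+1)$, Lemma~\ref{l:linear}(b) yields
$\phi'\le-n\phi/(d+1)$ on $[0,1)$. Therefore
$\E\mu_n(c,\infty)\le e^{-c/(d+1)}$ for all $n$ and $c\ge0$. The same bound
holds for $\mu(c,\infty)$ by the two propositions, so $\mu f<\infty$.
Finally, $\mu_n(c,\infty)\le1$, and Minkowski's inequality gives
\[
 \normq{\mu_nf-\mu_n(f\wedge b)}
 =\normq{\int_{b^{1/\alpha}}^\infty\alpha c^{\alpha-1}\mu_n(c,\infty)\dd c}
 \le\int_{b^{1/\alpha}}^\infty\alpha c^{\alpha-1}e^{-c/(q(d+1))}\dd c.
\]
This proves~\eqref{e:ui}.
\end{proof}

We turn to the propositions. The first proof is a condensed form of
calculations in~\cite{LP}.

\begin{proof}[Proof of Proposition~\ref{p:limit}]
Let $G(t)=\log t+(d+1)(1-t)/(1+dt)$, whose least zero is $t_*$. We have
\[
 G'(t)=\frac{(1-t)(1-d^2t)}{t(1+dt)^2},\qquad
 \psi'(t)=-\frac{1-t+dt\log t}{t(1-t)^{d+1}}.
\]
Since $G(0+)=-\infty$ and $G(1)=0$, it follows that $t_*\le d^{-2}$, that
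$G<0$ on $(0,t_*)$, and that $G\ge0$ on $[t_*,1]$. For $t<t_*$ we have
$-dt\log t\le-\sqrt t\log t<1-t$, where the last inequality is
$x<2\sinh(x/2)$ at $x=-\log t$. So $\psi$ is a decreasing bijection from
$(0,t_*)$ onto $(c_*,\infty)$. Thus~\eqref{e:fixed} has a solution below
$t_*$ exactly when $c>c_*$. That solution is unique, equals $t(c)$, depends
continuously on $c$, and tends to zero as $c\to\infty$.

Let $c>0$. The derivative $\partial_a\Phi=cda^{d-1}(1-a-e^{-ca^d})$ is
negative at $a=1$. A maximizer is therefore zero or an interior critical
point, and in both cases $t=1-a$ solves~\eqref{e:fixed}. For any solution
$t$, substituting $c(1-t)^d=-\log t$ gives
\begin{equation}\label{e:gap}
 \Phi(c,1-t)-\Phi(c,0)=-\frac{1+dt}{d+1}\,G(t).
\end{equation}
Hence the maximum is attained at $\bar a=0$ if $c\le c_*$, and at
$\bar a=1-t(c)$ if $c>c_*$. In both cases $\bar a^{d+1}=s(c)$.

The function $h$ is Lipschitz because $\partial_c\Phi$ is bounded. At any
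point $c>0$ where it is differentiable, $h-\Phi(\cdot,\bar a)$ has a
minimum, so
\[
 h'(c)=\partial_c\Phi(c,\bar a)=-\bar a^d(1-\bar a)+\ell(\bar a)
 =-\frac{1-s(c)}{d+1}.
\]
As $h(0)=1$, we obtain $\mu[0,c]=1-h(c)$. Finally, $\ell\le\ell(1)=0$, so
$\Phi(c,1)=e^{-c}\le h(c)\le t(c)$ for $c>c_*$. Thus $h(c)\to0$ as
$c\to\infty$, and $\mu$ has mass one.
\end{proof}

For Proposition~\ref{p:tails} we introduce the pinned model. Given
$u,\lambda\ge0$, select each vector $\partial\sigma$ with probability
$1-e^{-u/(n-d)}$ and each vector $e_\tau$ with probability $1-e^{-\lambda}$,
all independently. Let $W\subseteq\F^N$ be the span of the selected vectors,
and call $\tau$ \emph{frozen} if $e_\tau\in W$. Define
\[
 h_n(u,\lambda)=1-\frac{\E\dim W}N,\qquad
 a_n(u,\lambda)=\Pr(e_\tau\in W),\qquad
 s_n(u,\lambda)=\Pr(\partial\sigma\in W).
\]
A permutation of the vertices acts linearly on oriented chains. Up to signs,
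it permutes the $e_\tau$ and the $\partial\sigma$, so it preserves the law of
$W$. In particular, $a_n$ and $s_n$ do not depend on the faces chosen. All
three functions are polynomials in the selection probabilities, hence
smooth, and $a_n$ and $s_n$ are nondecreasing in both arguments. Since
$\binom n{d+1}/(n-d)=N/(d+1)$, Lemma~\ref{l:linear}(b) gives
\begin{equation}\label{e:derivatives}
 \partial_uh_n=-\frac{1-s_n}{d+1},\qquad
 \partial_\lambda h_n=-(1-a_n).
\end{equation}
At $u=0$ only pins are present, so $h_n(0,\lambda)=e^{-\lambda}$.

We need two lemmas. The first is the usual bounded-differences estimate
(see~\cite{McD}). The second relates the two derivatives
in~\eqref{e:derivatives}.

\begin{lemma}\label{l:conc}
Let $X_1,\dots,X_J$ be real functions of finitely many independent Bernoulli
variables $\xi_i$ with $\sum_i\E\xi_i\le m$. Suppose that changing one
$\xi_i$ changes each $X_j$ by at most one. Then, for $0<\theta\le1$,
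\[
 \E\max_j|X_j-\E X_j|\le\theta m+\theta^{-1}\log(2J).
\]
\end{lemma}

\begin{proof}
Reveal the $\xi_i$ in order. The $i$th increment of the Doob martingale of
$X_j$ is $(\xi_i-\E\xi_i)b_i$, where $|b_i|\le1$ and $b_i$ depends only on
the earlier variables. Its conditional variance is at most $\E\xi_i$. Using
$e^x\le1+x+x^2$ for $|x|\le1$, we get
$\E e^{\pm\theta(X_j-\E X_j)}\le e^{\theta^2m}$. By Jensen's inequality,
$\exp(\theta\,\E\max_j|X_j-\E X_j|)\le2Je^{\theta^2m}$.
\end{proof}

\begin{lemma}[Decoupling]\label{l:decouple}
The function $\Delta_n=s_n-a_n^{d+1}$ is nonnegative, and for every $T>0$,
\[
 \lim_{n\to\infty}\int_0^T\!\!\int_0^T\Delta_n(u,\lambda)\dd\lambda\dd u=0.
\]
\end{lemma}

\begin{proof}
If every facet of $\sigma$ is frozen, then $\partial\sigma\in W$. Being
frozen is an increasing event, so Harris's inequality gives $\Delta_n\ge0$.

For the other direction, fix $u,\lambda\ge0$ and $\delta>0$. For
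$0\le j\le d+1$, let $\pi_j(\lambda)$ be the probability, at parameters
$(u,\lambda)$, that $j$ specified facets of a $d$-face are all frozen. By
symmetry it does not depend on the face or on the facets, and $\pi_0=1$.

Let $S$ contain each $(d-1)$-face with probability $\eta=1-e^{-\delta}$,
independently of everything else. Write $\langle A\rangle$ for the span of
$\{e_\tau:\tau\in A\}$. Then $W^+=W+\langle S\rangle$ is distributed as the
model with parameters $(u,\lambda+\delta)$.

\smallskip
\emph{Step 1: if $\partial\sigma\in W$, the extra pins freeze the facets of
$\sigma$.}
Fix a $(d-1)$-face $\tau$, and let $k$ be the number of $d$-faces
$\sigma\supset\tau$ with $\partial\sigma\in W$. If one of them has its other
$d$ facets in $S$, then $e_\tau\in W^+$. These $k$ sets of facets are
disjoint, so $\Pr(e_\tau\notin W^+\mid W)\le(1-\eta^d)^k$. Consequently,
\[
 \sum_{\sigma\supset\tau}\Pr(\partial\sigma\in W,\ e_\tau\notin W^+)
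 \le\E\big[k(1-\eta^d)^k\big]\le\eta^{-d}.
\]
The $n-d$ terms on the left are equal by symmetry, so each is $o(1)$. A
union bound over the facets of a fixed $\sigma$ gives
\begin{equation}\label{e:step1}
 s_n(u,\lambda)\le\pi_{d+1}(\lambda+\delta)+o(1).
\end{equation}

\emph{Step 2: a fixed set has little more than its share of frozen faces.}
Let $\Gamma$ be the set of faces frozen in $W$, and put
$a^+=a_n(u,\lambda+\delta)$. For a deterministic set $A$ of $(d-1)$-faces,
let
\[
 X_A=\E\big[\dim(W+\langle A\cap S\rangle)\mid W\big]-\dim W.
\]
Selecting one more vector for $W$ raises both terms by amounts in $[0,1]$.
Thus $X_A$ satisfies the hypothesis of Lemma~\ref{l:conc}, with
$m=(u+\lambda)N$.

Pinning a frozen face adds nothing, so $X_A\le\eta|A\setminus\Gamma|$. On
the other hand, add the pins in $A\cap S$ one at a time. A face $\tau\in A$
raises the dimension whenever $\tau\in S$ and
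$e_\tau\notin W+\langle S\setminus\{\tau\}\rangle$. These two events are
independent, and the second contains $\{e_\tau\notin W^+\}$. Hence
$\E X_A\ge\eta(1-a^+)|A|$. Together, the two bounds give
\begin{equation}\label{e:step2}
 |A\cap\Gamma|\le a^+|A|+\eta^{-1}|X_A-\E X_A|.
\end{equation}

\emph{Step 3: a union bound over the faces through one vertex.}
Fix $0\le j\le d$. For each $(d-1)$-face $\tau\subseteq[n-1]$, specify in
advance $j$ of the $d$ facets of $\tau\cup\{n\}$ that contain the vertex
$n$. Let $A_*$ be the random set of those $\tau$ whose $j$ specified facets
are all frozen. Then
\[
 \E|A_*|=\tbinom{n-1}d\,\pi_j(\lambda),\qquad
 \E|A_*\cap\Gamma|=\tbinom{n-1}d\,\pi_{j+1}(\lambda).
\]
Only $\binom{n-1}{d-1}=dN/n$ of the $(d-1)$-faces contain the vertex $n$,
and $A_*$ is determined by which of these are frozen. So $A_*$ always
belongs to a deterministic family $\cA$ of at most $2^{dN/n}$ sets. Since
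$N\ge n$, Lemma~\ref{l:conc} with $\theta=n^{-1/2}$ gives
\[
 \E\max_{A\in\cA}|X_A-\E X_A|=O(N/\sqrt n).
\]
Inequality~\eqref{e:step2} holds for all $A\in\cA$ simultaneously, so
$\E|A_*\cap\Gamma|\le a^+\E|A_*|+o(N)$. That is,
$\pi_{j+1}(\lambda)\le a^+\pi_j(\lambda)+o(1)$. Iterating from $j=0$ to
$j=d$ gives $\pi_{d+1}(\lambda)\le a_n(u,\lambda+\delta)^{d+1}+o(1)$.

\smallskip
Apply this last bound at $\lambda+\delta$ and combine it
with~\eqref{e:step1}. For every fixed $u,\lambda$ and $\delta$, we get
\[
 \Delta_n(u,\lambda)\le
 a_n(u,\lambda+2\delta)^{d+1}-a_n(u,\lambda)^{d+1}+o(1),
\]
where the error term may be taken in $[0,1]$. The integral of the difference
on the right over $\lambda\in[0,T]$ telescopes, and is at most $2\delta$. By
bounded convergence, the double integral in the statement has upper limit at
most $2\delta T$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tails}]
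We first show that $h_n(c,0)\to h(c)$. Take $y\ge0$ and a continuous
function $a:[0,c]\to[0,1]$, and put $\lambda(u)=y+\int_u^ca(v)^d\dd v$.
By~\eqref{e:derivatives}, the derivative of $u\mapsto h_n(u,\lambda(u))$ is
$-(1-s_n)/(d+1)+(1-a_n)a^d$. Integrating it gives
\begin{equation}\label{e:path}
 h_n(c,y)=e^{-\lambda(0)}+\int_0^c\ell(a)\dd u
 +\frac1{d+1}\int_0^c\big[s_n-(d+1)a_na^d+da^{d+1}\big]\dd u,
\end{equation}
where $a=a(u)$, and $a_n,s_n$ are evaluated at $(u,\lambda(u))$.

\smallskip
\emph{Lower bound.} Take $y=0$ and $a$ constant. The bracket is nonnegative,
by $s_n\ge a_n^{d+1}$ and the inequality of arithmetic and geometric means.
Hence $h_n(c,0)\ge\Phi(c,a)$ for every $a$, so $h_n(c,0)\ge h(c)$.

\smallskip
\emph{Upper bound.} For $0<y\le1$, let $\lambda_y$ solve
\[
 \lambda_y'(u)=-a_n(u,\lambda_y(u))^d,\qquad\lambda_y(c)=y.
\]
The right side is smooth with values in $[-1,0]$. So the solution exists on
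$[0,c]$, stays in $[y,y+c]$, and depends smoothly on $y$. Differentiating
the equation in $y$, and using that $a_n$ is nondecreasing in $\lambda$, we
find
\begin{equation}\label{e:expand}
 \partial_y\lambda_y(u)
 =\exp\left(\int_u^c(\partial_\lambda a_n^d)(v,\lambda_y(v))\dd v\right)\ge1.
\end{equation}
Use~\eqref{e:path} with $a(u)=a_n(u,\lambda_y(u))$. The bracket now equals
$\Delta_n$. Jensen's inequality gives
$e^{-\lambda_y(0)}\le c^{-1}\int_0^ce^{-ca(u)^d}\dd u$, so the first two
terms of~\eqref{e:path} sum to at most
$c^{-1}\int_0^c\Phi(c,a(u))\dd u\le h(c)$. Also
$h_n(c,0)\le h_n(c,y)+y$ by~\eqref{e:derivatives}. Therefore
\[
 h_n(c,0)\le h(c)+y+\int_0^c\Delta_n(u,\lambda_y(u))\dd u.
\]
Average over $y\in(0,\varepsilon]$, where $\varepsilon\le1$, and for each
$u$ change variables from $y$ to $\lambda=\lambda_y(u)$. By~\eqref{e:expand}
and $\Delta_n\ge0$,
\[
 h_n(c,0)\le h(c)+\varepsilon
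 +\frac1\varepsilon\int_0^c\!\!\int_0^{c+1}\Delta_n(u,\lambda)\dd\lambda\dd u.
\]
Let $n\to\infty$, using Lemma~\ref{l:decouple}, and then let
$\varepsilon\to0$. With the lower bound, this proves $h_n(c,0)\to h(c)$.

\smallskip
Finally, $1-h_n(c,0)=\E r(x_n)/N$, where
$x_n=1-e^{-c/(n-d)}=c/n+O(n^{-2})$. Each face changes the rank by at most
one, so
\[
 \E|r(x_n)-r(c/n)|\le\tbinom n{d+1}\,|x_n-c/n|=o(N).
\]
Lemma~\ref{l:conc}, with $J=1$, $m=cN$ and $\theta=n^{-1/2}$, gives
$\E|r(c/n)-\E r(c/n)|=o(N)$. Hence $r(c/n)/N\to1-h(c)$ in probability, and
Lemma~\ref{l:linear}(a) completes the proof.
\end{proof}

\section{Extensions}

The limits of the Betti numbers and of the shadow density are the starting
point of~\cite{FMT}. Here they are consequences, and they hold over every
field.

\subsection{Betti numbers over an arbitrary field}

\begin{corollary}\label{c:betti}
For every field $\F$ and every $c>0$, in probability,
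\[
 \frac{\beta_{d-1}(Y(n,c/n))}{N}\to h(c),\qquad
 \frac{\beta_d(Y(n,c/n))}{N}\to h(c)-1+\frac c{d+1}.
\]
The second limit is zero exactly when $c\le c_*$.
\end{corollary}

\begin{proof}
Realize the complex as $\cL_n(c/n)$, and let $f_d$ be its number of
$d$-faces. Then $\beta_{d-1}=\binom{n-1}d-r(c/n)$ and
$\beta_d=f_d-r(c/n)$. In probability, $f_d/N\to c/(d+1)$ and
$r(c/n)/N\to1-h(c)$. The second limit equals $h(c)-\Phi(c,0)$, which is
positive exactly when $c>c_*$, by~\eqref{e:gap}.
\end{proof}

For $d\ge2$, we are not aware of an earlier proof of these limits in
positive characteristic.

\subsection{The density of the shadow}

\begin{corollary}
For every field $\F$ and every $c>0$ with $c\ne c_*$, we have
$\E|\Sh(Y(n,c/n))|/\binom n{d+1}\to s(c)$.
\end{corollary}

\begin{proof}
By~\eqref{e:derivatives} and the convergence $h_n(x,0)\to h(x)$, we have
$\int_0^xs_n(u,0)\dd u\to\int_0^xs(u)\dd u$ for every $x>0$. Choose $u_n$
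with $1-e^{-u_n/(n-d)}=c/n$, so that $u_n\to c$. Fix
$0<\varepsilon<c/2$. For large $n$, monotonicity places $s_n(u_n,0)$ between
the averages of $s_n(\cdot,0)$ over $[c-2\varepsilon,c-\varepsilon]$ and
$[c+\varepsilon,c+2\varepsilon]$. Since $s$ is continuous at $c$, it follows
that $s_n(u_n,0)\to s(c)$. A given $d$-face lies in the shadow with
probability $s_n(u_n,0)-c/n$.
\end{proof}

\section{Summary and Future Directions}

The limit law for MSA weights follows from one approximate relation,
$s_n\approx a_n^{d+1}$, between the two derivatives of an expected rank. We
close with three directions that are not pursued here.

\begin{enumerate}
\item \emph{Rates of convergence.} The errors in Lemma~\ref{l:decouple} are
explicit. What is the true order of $\E K(\mu_n,\mu)$?

\item \emph{Subcritical homology over finite fields.} Linial and
Peled~\cite{LP} conjectured that their threshold for top homology does not
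depend on the coefficients. Corollary~\ref{c:betti} shows that
$\beta_d=o(n^d)$ below $c_*$ over every field. Their conjecture asks for the
finer statement that only boundaries of $(d+1)$-simplices contribute.

\item \emph{Other filtrations.} In the models of~\cite{Mes,HK26}, faces of
lower dimension also arrive at random times. It would be interesting to
recover those persistence diagrams by pinning.
\end{enumerate}

\end{document}
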